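\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Aff{{\mathbb A}}
\newcommand\cU{{\mathcal U}}
\newcommand\LL{{\mathcal L}}
\newcommand\cE{{\mathcal E}}
\newcommand\cP{{\mathcal P}}
\newcommand\hJ{\widehat{J}}
\newcommand\hB{\widehat{B}}
\newcommand\hD{\widehat{\Delta}}
\newcommand\hav{\widehat{AV}}
\newcommand\wo{\mathbin{\widehat{\otimes}}}
\newcommand\m{\mathfrak{m}}
\newcommand\g{\mathfrak{g}}
\newcommand\kk{\mathfrak{k}}
\newcommand\fa{\mathfrak{a}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
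\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[The structure theorem beyond \'etale charts]
{The structure theorem for jets of vector fields beyond \'etale charts, and $AV$-modules of small growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billig and Ingalls decomposed the completed Lie algebra of jets of vector fields, and its enveloping algebra, over an \'etale chart. We prove that these decompositions hold on a smooth affine variety exactly when its tangent bundle is trivial, and that the Lie algebra decomposes without completion exactly when the variety is an algebraic left loop. On an arbitrary smooth affine variety of dimension $N$, we show that every finitely generated $AV$-module of Gelfand--Kirillov dimension less than $2N$ is a module for jets of finite order. The bound $2N$ is sharp.
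\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: to find the exact scope of the structure theorem for the algebras that govern $AV$-modules, and to find out which modules that theorem describes.

Let $K$ be an algebraically closed field of characteristic $0$, and let $X$ be a smooth irreducible affine variety of dimension $N\geq 1$. Write $A$ for the algebra of functions on $X$, $V=\Der A$ for the Lie algebra of vector fields, and $D$ for the algebra of differential operators. An $AV$-module carries actions of $A$ and $V$ linked by the Leibniz rule. Equivalently, it is a module over the smash product $AV=A\#\cU(V)$. Both $D$-modules and modules of tensor fields are examples.

For the affine space one has $AV\cong D\otimes\cU(\LL_+)$, where $\LL_+$ consists of the vector fields on $\Aff^N$ with a zero at the origin \cite{BIN}, \cite{XL}. To treat other varieties, Billig and Ingalls \cite{BI1} completed the Lie algebra $J=A\#V$ along the ideal $\Delta\subset A\otimes A$ of the diagonal. This gives the Lie algebra $\hJ$ of jets of vector fields and its enveloping algebra $\hav$. Their main theorem says that if $X$ is an \'etale chart, that is, if it has an \'etale map to $\Aff^N$, then
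\begin{equation}\label{BI}
\hJ\cong V\ltimes(A\wo\LL_+),\qquad
\hav\cong D\otimes_A\cU_A(A\wo\LL_+).
\end{equation}
Recently they treated connected affine algebraic groups \cite{BI2}. That decomposition is also stated for the completion. In it $V$ acts non-trivially on $\LL_+$, and a decomposition with commuting factors is derived for jets of first order.

Our first result determines when the \'etale chart, and when the completion, can be dispensed with. In all our semidirect products $V$ acts on the factor $A$ only, as in \eqref{BI}. As in \cite{BI1}, isomorphisms of Lie algebras are $A$-linear and respect the action on $A$, and isomorphisms of associative algebras are the identity on $A$.

\begin{theorem}\label{main1}
Let $X$ be a smooth irreducible affine variety.

(a) Each of the two isomorphisms \eqref{BI} exists if and only if $V$ is a free $A$-module.

(b) An isomorphism $J\cong V\ltimes(A\otimes\g)$ exists for some Lie algebra $\g$ if and only if $X$ admits the structure of an algebraic left loop. If $e$ is the unit of such a structure, then
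$$J\cong V\ltimes(A\otimes\m_eV),\qquad AV\cong D\otimes\cU(\m_eV).$$
\end{theorem}

Here $\m_e$ is the ideal of the point $e$. A left loop is a variety with a unital multiplication, not necessarily associative, that admits left division (Definition \ref{loop}). Part (a) covers all \'etale charts and all connected affine algebraic groups. Part (b) shows that for groups neither the completion nor the twisted action is needed.

The completed algebra describes an $AV$-module only if the action extends to it. This happens for \emph{differentiable} modules, those annihilated by $\Delta^rJ$ for some $r$. Bouaziz and Rocha \cite{BoR} proved that modules which are finitely generated over $A$ are differentiable. Billig and Bouaziz \cite{BB} conjectured the same for holonomic modules, which are the finitely generated modules of Gelfand--Kirillov dimension $N$. Billig and Rocha proved this for $\Aff^N$ \cite{BR1}. Their study of holonomic modules on general varieties \cite{BR2} takes differentiability as a hypothesis. We prove a stronger statement for every $X$.

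\begin{theorem}\label{main2}
Let $X$ be a smooth irreducible affine variety of dimension $N$. Every finitely generated $AV$-module $M$ with $\GK M<2N$ is differentiable. There is a cyclic $AV$-module with $\GK M=2N$ which is not differentiable.
\end{theorem}

In particular, the conjecture holds for modules finitely generated over $AV$. Remark \ref{conj} comments on its formulation over the completion. Theorem \ref{main2} also gives a Bernstein inequality for modules with no action of functions at all.

\begin{corollary}\label{bernstein}
Every $V$-module on which $V$ acts non-trivially has Gelfand--Kirillov dimension at least $N$.
\end{corollary}

The proof of Theorem \ref{main2} borrows two tools from the work of Billig and Futorny on the torus \cite{BF}, namely differentiators and the $A$-cover. It ends with the counting argument from Joseph's proof of Bernstein's inequality (see \cite{Ba}, \cite{AH}). The main new step shows that in a module of polynomial growth, differentiators with sufficiently many factors and of order $k^\varepsilon$ annihilate all vectors of degree $O(k)$. This bounds the size of a cover of the module, which lives on $X\times X$.

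Section 2 realizes jets as derivations. We use this to prove part (a) of Theorem \ref{main1} in Section 3 and part (b) in Section 4. Section 5 contains the identities for differentiators. In Section 6 we prove Theorem \ref{main2} and Corollary \ref{bernstein}.

\section{Jets as derivations}

Unadorned tensor products are over $K$. Put $B=A\otimes A$ and identify $A$ with $A\otimes1$. The space $J=A\otimes V$ is a projective $B$-module, with $(f\otimes g)(h\otimes\eta)=fh\otimes g\eta$. It is also a Lie subalgebra of $AV$, with bracket
\begin{equation}\label{smash}
[f\#\eta,\,g\#\zeta]=f\eta(g)\#\zeta-g\zeta(f)\#\eta+fg\#[\eta,\zeta].
\end{equation}
The pair $(A,J)$ is a Rinehart pair with anchor $\rho(f\#\eta)=f\eta\in V$. The kernel of $\rho$ is
$$\kk=\Delta J.$$
Elements of $\kk$ commute with $A$ in $AV$. On $\kk$ the first two terms of \eqref{smash} contribute nothing, so there the bracket agrees with that of the current algebra $A\otimes V$.

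For a Rinehart pair $(A,G)$, let $D(A,G)$ be the quotient of $A\#\cU(G)$ by the relations $f\#s=1\#fs$. Then $D(A,V)=D$ and $D(A,J)=AV$ \cite[Section 3]{BI1}. Following \cite{BI1}, we set
$$J^m=J/\Delta^{m+1}J,\quad \hJ=\varprojlim J^m,\quad AV^m=D(A,J^m),\quad \hav=D(A,\hJ).$$
We write $\LL_+=\bigoplus_{i\geq0}\LL_i$, where $\LL_i$ is spanned by the fields $t^\alpha\partial/\partial t_a$ with $|\alpha|=i+1$. Thus $A\wo\LL_+=\prod_{i\geq 0} A\otimes\LL_i$. The algebra $D\otimes_A\cU_A(A\wo\LL_+)$ in \eqref{BI} is $D(A,V\ltimes(A\wo\LL_+))$; see \cite[Section 5]{BI1}. For any Lie algebra $\g$, comparing generators and relations gives
\begin{equation}\label{env}
D(A,V\ltimes(A\otimes\g))\cong D\otimes\cU(\g).
\end{equation}

Let $P=A\oplus I$ be a commutative $A$-algebra, where $I$ is an ideal. Denote by $\Theta(P,I)$ the Lie algebra of $K$-derivations of $P$ which preserve both $A$ and $I$. It forms a Rinehart pair with $A$, the anchor being restriction to $A$. Let $\hB$ and $\hD$ be the $\Delta$-adic completions of $B$ and $\Delta$. The next lemma is an algebraic form of the classical description of jets by vector fields tangent to the diagonal \cite{KS}.

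\begin{lemma}\label{der}
The formula $\iota(f\#\eta)=(f\otimes1)(\eta\otimes1+1\otimes\eta)$ defines isomorphisms
$$J\cong\Theta(B,\Delta),\qquad \hJ\cong\Theta(\hB,\hD).$$
On the kernels of the anchors they are linear over $B$ and $\hB$ respectively.
\end{lemma}

\begin{proof}
With the diagonal action of $V$, the algebra $B$ is an $AV$-module, and $A$ and $\Delta$ are submodules. The map $\iota$ is the action of $J$ on $B$. Hence it is an $A$-linear homomorphism into $\Theta(B,\Delta)$ which respects anchors. We have
$$\iota(s)=\rho(s)\otimes1+s',$$
where $s\mapsto s'$ is the natural $B$-linear isomorphism $A\otimes V\to\Der_A(B)$. If $\iota(s)=0$, then restriction to $A$ gives $\rho(s)=0$, and so $s=0$.

Let $\theta\in\Theta(B,\Delta)$ restrict to $\eta$ on $A$. Then $\theta-\eta\otimes1$ is $A$-linear, so it equals $s'$ for some $s\in J$. The element $\theta(1\otimes g-g\otimes1)$ lies in $\Delta$, and its image in $B/\Delta=A$ is $\rho(s)(g)-\eta(g)$. Hence $\rho(s)=\eta$ and $\theta=\iota(s)$.

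Since $J^m$ acts on $B/\Delta^{m+1}$, the map $\iota$ extends to a homomorphism $\hJ\to\Theta(\hB,\hD)$. A derivation preserving $\hD$ preserves its powers, so it is determined by its restriction to $B$. Also $\Der_A(B,\hB)=\hB\otimes_BJ=\hJ$, because the module $\Omega^1$ of $1$-forms on $X$ is finitely generated and projective. So the same argument applies to the completions.
\end{proof}

We use some standard facts about $D$ (see \cite[Chapter 15]{MR}). It is a simple algebra with centre $K$, and the centralizer of $A$ in $D$ is $A$. The $D$-module $A$ is simple, with endomorphism ring $K$. The last fact has the following consequence.

\begin{lemma}\label{flat}
Let $E$ be a $D$-module and let $E_0\subset E$ be a subspace annihilated by $V$. Then $A\otimes E_0\to E$ is injective, and every $D$-submodule of $A\otimes E_0$ equals $A\otimes E_1$ for a subspace $E_1\subset E_0$. \qed
\end{lemma}

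\section{Parallelizable varieties}

The obstruction to a decomposition will come from a single module of rank $N+1$. View $J$ as an $AV$-module, with $A$ acting on the first factor and $V$ acting diagonally. Contraction gives a surjective homomorphism of $AV$-modules
$$\tau:\kk\to\kk/\Delta\kk=\Omega^1\otimes_AV\to A.$$
Put $E=J/\ker\tau$. There is an exact sequence of $AV$-modules
$$0\to A\to E\to V\to0,$$
so $E$ is projective over $A$. Let $\overline R$ be the image of $AV$ in $\End_KE$.

\begin{lemma}\label{test}
The module $E$ is annihilated by $\Delta^3J$. The centralizer of $A$ in $\overline R$ is
$$\cP=\{\phi\in\End_AE\mid\phi(A)\subset A\}.$$
\end{lemma}

\begin{proof}
The Lie algebra $\kk$ acts on $E$ by $A$-linear maps that kill the submodule $A$. This gives an $A$-linear map $\kk\to\Hom_A(V,E)$, which we compute at a point $p$.

The fibres of $J$ and $\kk$ at $p$ are $V$ and $\m_pV$, and the second acts on the first by the adjoint action. Choose local parameters $x_1,\dots,x_N$ at $p$, and let $\dv$ be the divergence in these coordinates. The map $\xi\mapsto(\xi(p),\dv\xi(p))$ identifies the fibre of $E$ with $T_pX\oplus K$. Since $\dv[\eta,\xi]=\eta(\dv\xi)-\xi(\dv\eta)$, a field $\eta\in\m_pV$ acts by
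$$(v,c)\mapsto(-\eta'(p)v,\,-v(\dv\eta)),$$
where $\eta'$ is the Jacobian matrix. Thus $\m_p^3V$ acts by zero at every $p$, which proves the first claim.

Every $2$-jet at $p$ is the jet of an element of $V$. The jets of $x_a\,\partial/\partial x_b$ give all of $\End T_pX$, and those of $x_a^2\,\partial/\partial x_a$ give all of $\Hom(T_pX,K)$. By Nakayama's lemma, $\kk\to\Hom_A(V,E)$ is surjective. So the centralizer contains $A\cdot1+\Hom_A(V,E)=\cP$. The opposite inclusion holds because $A$ is an $AV$-submodule of $E$.
\end{proof}

\begin{lemma}\label{obstruction}
Suppose that for some $K$-algebra $\Lambda$ there is a surjective homomorphism $D\otimes\Lambda\to\overline R$ which is the identity on $A$. Then $V$ is a free $A$-module.
\end{lemma}

\begin{proof}
Since $D$ is simple with centre $K$, every ideal of $D\otimes\Lambda$ has the form $D\otimes I$. Replacing $\Lambda$ by a quotient, we may assume that $D\otimes\Lambda\cong\overline R$. Taking centralizers of $A$ gives an isomorphism of $A$-algebras $A\otimes\Lambda\cong\cP$. In particular, $\dim\Lambda<\infty$.

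The largest nilpotent ideal of $A\otimes\Lambda$ is $A\otimes\rad\Lambda$, since the quotient by it is a product of matrix algebras over the domain $A$. The largest nilpotent ideal of $\cP$ is $\Hom_A(V,A)$, since the quotient by it is $A\times\End_AV$. Hence $\Hom_A(V,A)$ is free, and so is its dual $V$.
\end{proof}

The next theorem contains part (a) of Theorem \ref{main1}.

\begin{theorem}\label{parallel}
The following conditions are equivalent.

(1) $V$ is a free $A$-module.

(2) $\hJ\cong V\ltimes(A\wo\LL_+)$.

(3) $\hav\cong D\otimes_A\cU_A(A\wo\LL_+)$.

(4) $AV^m\cong D\otimes\cU(\LL_+/\LL_{\geq m})$ for all $m$.

(5) $AV^m\cong D\otimes\Lambda$ for some $m\geq2$ and some algebra $\Lambda$.
\end{theorem}

\begin{proof}
Assume (1), and let $\xi_1,\dots,\xi_N$ be a basis of $V$. These fields need not commute. As is customary in formal geometry (cf.\ \cite{Ka}), we replace the Taylor series by an exponential map:
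\begin{equation}\label{exp}
B\to A[[t]]=A[[t_1,\dots,t_N]],\qquad
g\otimes f\mapsto g\sum_{k\geq0}\frac1{k!}(t_1\xi_1+\dots+t_N\xi_N)^kf.
\end{equation}
The exponential of a derivation is multiplicative, so this is a homomorphism of $A$-algebras. It maps $\Delta$ into the ideal $(t)$, and on $\Delta/\Delta^2=\Omega^1$ it induces the isomorphism $df\mapsto\sum_a\xi_a(f)t_a$. As $X$ is smooth, $\bigoplus_k\Delta^k/\Delta^{k+1}$ is the symmetric algebra of $\Omega^1$. Hence \eqref{exp} is an isomorphism on associated graded algebras, and it induces $\hB\cong A[[t]]$. By Lemma \ref{der},
$$\hJ\cong\Theta(A[[t]],(t)).$$

An element of the right side is uniquely the sum of a vector field acting on coefficients and a derivation $\sum_a h_a\,\partial/\partial t_a$ with $h_a\in(t)$. This proves (2). By the last claim of Lemma \ref{der}, the ideal $\Delta^{m+1}\hJ$ corresponds to $(t)^m(A\wo\LL_+)=A\wo\LL_{\geq m}$. Together with \eqref{env}, this proves (4).

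The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are immediate. By Lemma \ref{test}, the algebras $\hav$ and $AV^m$, $m\geq2$, act on $E$ with image $\overline R$. So (5)$\Rightarrow$(1) follows from Lemma \ref{obstruction}.

Finally assume (3). We do not assume that the isomorphism is continuous. Through it, $D$ and $A\wo\LL_+$ act on $E$. The Euler field $\epsilon=\sum_a t_a\,\partial/\partial t_a$ acts by an element of $\End_DE$. This algebra is finite-dimensional, by Lemma \ref{flat} applied to $\End_AE$. Hence left and right multiplication by $\epsilon$ on $\End_KE$ are algebraic over $K$. So $q(\ad\epsilon)=0$ on $\End_KE$ for some non-zero polynomial $q$ over $K$.

Choose $k$ with $q(i)\neq0$ for all integers $i\geq k$. Then $q(\ad\epsilon)$ is bijective on $\prod_{i\geq k}A\otimes\LL_i$, so this ideal annihilates $E$. Thus $\overline R$ is a quotient of $D\otimes\cU(\LL_+/\LL_{\geq k})$, and Lemma \ref{obstruction} gives (1).
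\end{proof}

\begin{remark}
The map \eqref{exp} commutes with restriction to affine open subsets. So \eqref{BI} holds for the corresponding sheaves on any smooth quasi-projective variety with trivial tangent bundle, for example on an abelian variety.
\end{remark}

\section{Left loops}

\begin{definition}\label{loop}
An \emph{algebraic left loop} structure on $X$ consists of a point $e$ and a morphism $X\times X\to X$, $(x,y)\mapsto xy$, such that $xe=ex=x$ for all $x$, and $\Phi(x,y)=(x,xy)$ is an automorphism of the variety $X\times X$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main1}(b)]
Let $X$ be a left loop. Then $\Phi$ maps $X\times\{e\}$ onto the diagonal. So $\Phi^*$ is an automorphism of the $A$-algebra $B$ which takes $\Delta$ to $A\otimes\m_e$. By Lemma \ref{der},
$$J\cong\Theta(B,\Delta)\cong\Theta(B,A\otimes\m_e).$$
An element of the last algebra is uniquely the sum of a derivation $\eta\otimes1$ and an element of $\Der_AB=A\otimes V$ preserving $A\otimes\m_e$. The latter elements form $A\otimes\m_eV$. Thus $J\cong V\ltimes(A\otimes\m_eV)$, and \eqref{env} gives $AV\cong D\otimes\cU(\m_eV)$.

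Conversely, let $J\cong V\ltimes(A\otimes\g)$, and let $\sigma:V\to J$ be the resulting embedding. The derivations $\nabla_\eta=\iota(\sigma(\eta))$ make $B$ a $D$-module, in which $\Delta$ is a submodule. The operators $\ad\sigma(\eta)$ make $\kk$ a $D$-module isomorphic to $A\otimes\g$. For $F\in B$ and $s\in\kk$ we have
$$[\sigma(\eta),Fs]=\nabla_\eta(F)s+F[\sigma(\eta),s],$$
since by Lemma \ref{der} this is an identity between derivations of $B$.

Take a non-zero $s\in1\otimes\g$. Then $F\mapsto Fs$ is a homomorphism of $D$-modules $B\to A\otimes\g$. It is injective, because $J$ is projective over the domain $B$. Let $Q\subset B$ be the subalgebra annihilated by all $\nabla_\eta$. By Lemma \ref{flat}, multiplication is an isomorphism $A\otimes Q\to B$, and it takes $A\otimes(Q\cap\Delta)$ onto $\Delta$.

Choose any point $e$ and reduce modulo $\m_e\otimes1$. We find that $F\mapsto F(e,\cdot)$ is an isomorphism $Q\to A$ which takes $Q\cap\Delta$ onto $\m_e$. The composition $B\cong A\otimes Q\cong A\otimes A$ is an automorphism of the $A$-algebra $B$. Hence it equals $\Phi^*$ for an automorphism of the form $\Phi(x,y)=(x,xy)$. It takes $\Delta$ to $A\otimes\m_e$, so $xe=x$. It is the identity modulo $\m_e\otimes1$, so $ey=y$.
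\end{proof}

\begin{remark}
Besides connected affine algebraic groups, part (b) applies to the seven-dimensional quadric of octonions of norm $1$, where $\Phi^{-1}(x,z)=(x,\bar xz)$.

The automorphism group of the variety underlying a left loop is transitive. So on the \'etale chart $\Aff^1\setminus\{0,1\}$, whose automorphism group is finite, $J$ has no decomposition as in (b).

An elliptic curve with one point removed satisfies (a), although it is neither a group nor an \'etale chart. Indeed, its invertible functions are constant, and the invariant $1$-form is not exact. For a curve of genus $2$ with one non-Weierstrass point removed, $V$ is not free, and both isomorphisms \eqref{BI} fail.

The necessity in (b) concerns the Lie algebra $J$. From an isomorphism $AV\cong D\otimes\Lambda$ alone we deduce only that $V$ is free, by Lemma \ref{obstruction}.
\end{remark}

\section{Differentiators}

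From now on $X$ is an arbitrary smooth irreducible affine variety. We begin by computing the adjoint action of the second-order differentiators of \cite{BF}.

\begin{lemma}\label{quad}
For every $\phi\in\End_AV$ there is a tensor $\omega_\phi=\sum_i\eta_i\otimes\eta_i'\in V\otimes V$ such that
\begin{equation}\label{omega}
\sum_i[a\eta_i,[b\eta_i',\xi]]=ab\,\phi(\xi)\qquad\text{for all }a,b\in A,\ \xi\in V.
\end{equation}
\end{lemma}

\begin{proof}
The maps $\phi$ for which such a tensor exists form an $A$-submodule of $\End_AV$. We have
$$[a\eta,[b\eta,\xi]]=ab[\eta,[\eta,\xi]]+a\eta(b)[\eta,\xi]-b\,[\eta,\xi](a)\,\eta
+\big(\eta(a)\xi(b)-a\,\eta(\xi(b))\big)\eta.$$
Replace $a\otimes b$ by $(f\otimes1-1\otimes f)^2(a\otimes b)$. The terms with at most one derivative vanish, and the last term gives $-4ab\,\eta(f)\xi(f)\eta$. So the submodule contains all maps $\xi\mapsto\eta(f)\xi(f)\eta$.

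At a point $p$ these maps give, up to scalars, all rank one operators on $T_pX$ with non-zero trace. Such operators span $\End T_pX$, and Nakayama's lemma completes the proof.
\end{proof}

For $j\geq0$ put
$$B^{(j)}=A^{\otimes(j+1)},\qquad T^{(j)}=A\otimes V^{\otimes j},\qquad R^{(j)}=B^{(j)}\#\cU(V),$$
where $V$ acts diagonally. Thus $B^{(1)}=B$ and $T^{(1)}=J$. We call the tensor factors \emph{slots}, number them $0,\dots,j$, and write $f_{[a]}$ for a function $f$ placed in slot $a$. The algebra $R=R^{(0)}=AV$ is embedded in $R^{(j)}$ through slot $0$. Both $B^{(j)}$ and $T^{(j)}$ are $R^{(j)}$-modules, and we denote this action by a dot. Define
$$\mu:T^{(j)}\to R,\qquad \mu(f\otimes\zeta_1\otimes\dots\otimes\zeta_j)=f\#\zeta_1\cdots\zeta_j.$$
Then $\mu(f\cdot t)=f\mu(t)$ for $f\in A$, and $\mu(\eta\cdot t)=[\eta,\mu(t)]$ for $\eta\in V$.

Next we fix filtrations. A product of subspaces always means the span of products. Choose $x_1,\dots,x_N\in A$ such that $A$ is finite over $K[x_1,\dots,x_N]$. Choose a finite-dimensional subspace $A_1$ which generates $A$ and contains $1,x_1,\dots,x_N$. Choose a finite-dimensional subspace $V_0$ which generates the $A$-module $V$ and satisfies $\omega_{\rm id}\in V_0\otimes V_0$. Let $B_1^{(j)}$ be the span of all $f_{[a]}$ with $f\in A_1$, and set
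\begin{gather*}
A_l=(A_1)^l,\qquad V_l=A_lV_0\subset V,\qquad B^{(j)}_l=(B_1^{(j)})^l,\\
T^{(j)}_l=B^{(j)}_l(1\otimes V_0^{\otimes j}),\qquad R^{(j)}_l=(B_1^{(j)}+V_1)^l.
\end{gather*}

By \eqref{omega}, $V_{l+1}\subset[V_1,[V_0,V_l]]$, and hence $V_l\subset R_{2l+1}$. In particular the filtration of $R^{(j)}$ is exhaustive, and $V$ is a finitely generated Lie algebra. Finite generation is a theorem of Bouaziz \cite{Bo}, whose paper also has a short algebraic proof in an appendix. What we use here is the linear bound. We obtain
\begin{equation}\label{mu}
\mu(T^{(j)}_l)\subset R_{2l+j},\qquad
\mu(R_l\cdot t)\subset R_l\,\mu(t)\,R_l,\qquad
R^{(j)}_l\cdot F\subset R^{(j)}_lFR^{(j)}_l
\end{equation}
for $t\in T^{(j)}$ and $F\in B^{(j)}$.

Finally, put
$$G_j=\prod_{0\leq a<b\leq j}\{f_{[a]}-f_{[b]}\mid f\in A_1\},\qquad G_0=K.$$
This finite-dimensional space generates the product of the ideals of all diagonals in $X^{j+1}$, which is a $V$-stable ideal. So $V_1\cdot G_j\subset B^{(j)}_cG_j$ for some $c$. By the Leibniz rule, after enlarging $c=c(j)\geq 1$ we have
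\begin{equation}\label{shift}
R_1^{(j)}\cdot B^{(j)}_l\subset B^{(j)}_{l+c},\qquad
R_1^{(j)}\cdot\big(G_j^rT^{(j)}_l\big)\subset G_j^rT^{(j)}_{l+c}
\qquad\text{for all }r,l\geq0.
\end{equation}
An index $O(l)$ will mean an index at most $Cl$, where $C$ depends only on $X$, on $j$ and on our fixed choices.

\begin{lemma}\label{finite}
Let $r\geq1$.

(1) $\Delta^{3r}J\subset[\Delta^rJ,[\Delta^rJ,\Delta^rJ]]$.

(2) If a vector $v$ of an $AV$-module is annihilated by $G_1^rT^{(1)}_{2r}$, then it is annihilated by $\Delta^rJ$.
\end{lemma}

\begin{proof}
Extend scalars in \eqref{omega}, with $\phi={\rm id}$, to the current algebra $A\otimes V$. For $F,F'\in\Delta$ and $s\in\kk$ we get the identity
$$FF's=\sum_i\big[F(1\otimes\eta_i),[F'(1\otimes\eta_i'),s]\big]$$
in $\kk$. This proves (1).

Put $S_n=G_1^n(1\otimes V_0)$. The same identity gives $S_{n+2r}\subset[S_r,[S_r,S_n]]$ for $n\geq1$. In (2), the space $S_n$ annihilates $v$ for $r\leq n\leq3r$, and hence for all $n\geq r$. Since $G_1$ generates $B$ as an $A$-algebra, $\Delta^rJ=\sum_{n\geq r}(A\otimes 1)S_n$. This proves (2).
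\end{proof}

For an $AV$-module $M$ and $r\geq1$, let $\Gamma_r(M)$ be the subspace annihilated by $\Delta^rJ$. It is a submodule, because $\Delta^rJ$ commutes with $A$ and is stable under $\ad V$. Put $\Gamma(M)=\bigcup_r\Gamma_r(M)$. A finitely generated module $M$ is differentiable if and only if $\Gamma(M)=M$.

\begin{corollary}\label{torsion}
$\Gamma(M/\Gamma(M))=0$.
\end{corollary}

\begin{proof}
Suppose $(\Delta^rJ)v\subset\Gamma(M)$. The finite-dimensional space $(G_1^rT^{(1)}_{2r})v$ lies in $\Gamma_n(M)$ for some $n\geq r$. Lemma \ref{finite}(2), applied in $M/\Gamma_n(M)$, gives $(\Delta^rJ)v\subset\Gamma_n(M)$. So any product of two elements of $\Delta^nJ$ annihilates $v$. By Lemma \ref{finite}(1), $v\in\Gamma_{3n}(M)$.
\end{proof}

The next proposition turns one relation in $AV$ into a family of relations that can be multiplied by functions in each slot separately. Fix $y\in A$ and $\xi\in V$ with $\xi(y)\neq0$. We call $F\in B^{(j)}$ \emph{symmetric} if it is invariant under permutations of the slots $1,\dots,j$. For such $F$ put $u_F=F(1\otimes\xi^{\otimes j})\in T^{(j)}$.

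\begin{proposition}\label{separate}
For each $j\geq1$ there is a non-zero $H\in B^{(j)}$ such that, for all symmetric $F$ and all $l\geq1$,
$$\mu\big(FH\,T^{(j)}_l\big)\subset R_{O(l)}\,\mu(u_F)\,R_{O(l)}.$$
\end{proposition}

\begin{proof}
Let $g\in B^{(j)}_l$, and let $\zeta_1,\dots,\zeta_j$ belong to a fixed basis of $V_0$. Define $\phi_a\in\End_AV$ by $\phi_a(\chi)=\chi(y)\zeta_a$. Divide the slots of $T^{(2j)}$ into the blocks $\{0\},\{1,2\},\dots,\{2j-1,2j\}$. Put $n=2j+2$ and
$$Q=\prod(y_{[a]}-y_{[b]})^{n},$$
where the product is over all pairs $a<b$ lying in different blocks. Let $\tilde g\in B^{(2j)}$ be $g$ placed in the slots $0,2,\dots,2j$, and set
$$t=\tilde gQ\,(1\otimes\omega_{\phi_1}\otimes\dots\otimes\omega_{\phi_j})\in T^{(2j)}.$$
Then $\mu(t)\in R_{O(l)}$. We compute the action of $\mu(t)$ on $T^{(j)}$.

A vector field acts on $T^{(j)}$ as the sum of its actions in the slots. Hence $\mu(t)$ acts as $\sum_\kappa\Psi_\kappa$. Here $\kappa$ runs over the maps $\{0,\dots,2j\}\to\{0,\dots,j\}$ with $\kappa(0)=0$, and in $\Psi_\kappa$ the $a$-th factor of $t$ acts in slot $\kappa(a)$. Let $\kappa_*:B^{(2j)}\to B^{(j)}$ be the homomorphism $f_{[a]}\mapsto f_{[\kappa(a)]}$.

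Each of the $2j$ vector fields produces at most one derivative of the coefficient $\tilde gQ$. So $\Psi_\kappa(u)$ is a sum of terms $\kappa_*(\mathsf D(\tilde gQ))\,u'$, where $u'\in T^{(j)}$ and $\mathsf D$ is a differential operator on $X^{2j+1}$ of order at most $2j$. Suppose $\kappa(a)=\kappa(b)$ for some $a,b$ in different blocks. Then $\mathsf D(\tilde gQ)$ is divisible by $y_{[a]}-y_{[b]}$, which $\kappa_*$ kills, and so $\Psi_\kappa=0$.

There are $j+1$ blocks and $j+1$ target slots. So each remaining $\kappa$ sends the block $\{2a-1,2a\}$ to a single slot $\sigma(a)$, for a permutation $\sigma$ of $1,\dots,j$. For all these $\kappa$, the function $\kappa_*Q$ equals the non-zero symmetric function
$$H_0=\prod_{0<b\leq j}(y_{[0]}-y_{[b]})^{2n}\prod_{0<a<b\leq j}(y_{[a]}-y_{[b]})^{4n}.$$
By \eqref{omega},
$$\Psi_\kappa=\sigma\circ H_0\,g\,(1\otimes\phi_1\otimes\dots\otimes\phi_j)\circ\sigma^{-1}.$$
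Put $H=H_0\prod_{a=1}^j\xi(y)_{[a]}$. Since $u_F$ is fixed by all $\sigma$, we get
$$\mu(t)\cdot u_F=\sum_\sigma\sigma\big(FHg\,(1\otimes\zeta_1\otimes\dots\otimes\zeta_j)\big).$$

Now let $\sigma$ be the transposition of $a$ and $a+1$, where $a\geq1$. Then $\mu-\mu\sigma$ factors through the Lie bracket of these two slots. The bracket has order one, so it kills multiples of $(y_{[a]}-y_{[a+1]})^2$. Hence $\mu\sigma=\mu$ on $H_0T^{(j)}$. This space is stable under permutations, so the same holds for every $\sigma$. Therefore
$$j!\,\mu\big(FHg\,(1\otimes\zeta_1\otimes\dots\otimes\zeta_j)\big)=\mu\big(\mu(t)\cdot u_F\big),$$
and the claim follows from \eqref{mu}.
\end{proof}

\section{Modules of small growth}

Let $M$ be an $AV$-module generated by a finite-dimensional subspace $M_0$, and put $M_l=R_lM_0$. Then
$$\GK M=\limsup_{l\to\infty}\frac{\log\dim M_l}{\log l}.$$
The definition for $V$-modules is analogous. For a module which is not finitely generated, one takes the supremum over its finitely generated submodules.

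We first need two estimates. They are analogues, away from the diagonals, of Bavula's theorem that $D$ has filter dimension one \cite{Ba}; compare the notion of linear simplicity in \cite{AH}.

\begin{lemma}\label{simple}
For each $j\geq1$ there is an integer $c_1\geq1$ such that
$$G_j^{c_1r}\subset R^{(j)}_{O(r)}\cdot F$$
for all $r\geq1$ and all non-zero $F\in B^{(j)}_r$.
\end{lemma}

\begin{proof}
Put $n=(j+1)N$, and let $p\in X^{j+1}$ have pairwise distinct components. By the Chinese remainder theorem, there are $\zeta_1,\dots,\zeta_n\in V$ whose diagonal actions give a basis of the tangent space at $p$. Let $z_1,\dots,z_n\in B^{(j)}$ be local parameters at $p$, and put $h=\det(\zeta_a\cdot z_b)$. Then $h(p)\neq0$. The adjugate matrix gives elements $\theta_1,\dots,\theta_n\in B^{(j)}\#V$ which act on $B^{(j)}$ as derivations and satisfy
\begin{equation}\label{theta}
\theta_a\cdot z_b=\delta_{ab}h.
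\end{equation}

Fix a basis of the fraction field of $B^{(j)}$ over $K(z)$. There is a non-zero $q\in K[z]$ such that, for all $f\in B^{(j)}_1$, the matrix of multiplication by $qf$ has entries in $K[z]$. The matrix of $q^rF$ then has polynomial entries of degree $O(r)$. Its determinant $P\in K[z]$ is non-zero and has degree $O(r)$. By the Cayley--Hamilton theorem, $P\in B^{(j)}_{O(r)}F$.

For any $P'\in K[z]$ and $m\geq0$, formula \eqref{theta} gives
$$\big(h\theta_a-m(\theta_a\cdot h)\big)\cdot(h^mP')=h^{m+2}\,\partial P'/\partial z_a.$$
The operators on the left lie in one term of the filtration of $R^{(j)}$, independent of $m$. Some derivative of $P$ of order $\deg P$ is a non-zero constant. Hence $h^{2\deg P}\in R^{(j)}_{O(r)}\cdot F$.

Choose finitely many of the functions $h$, say $h_1,\dots,h_\nu$, with no common zero outside the diagonals. By the above, there is an integer $c'\geq 1$ with $h_i^{c'r}\in R^{(j)}_{O(r)}\cdot F$ for all $i$. By the Nullstellensatz, some power $G_j^{c''}$ lies in the ideal $(h_1,\dots,h_\nu)$. Raising this inclusion to the power $\nu c'r$, we get
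$$G_j^{c''\nu c'r}\subset\sum_iB^{(j)}_{O(r)}h_i^{c'r}\subset R^{(j)}_{O(r)}\cdot F.\qedhere$$
\end{proof}

\begin{corollary}\label{operators}
There are integers $c_2,c_3\geq1$ and, for each $k\geq1$, a subspace $\cE_k\subset R^{(1)}_{c_3k}$ of dimension $k^{4N}$, such that
$$G_1^{c_2k}\subset R^{(1)}_{c_3k}\,P\,R^{(1)}_{c_3k}\qquad\text{for every non-zero }P\in\cE_k.$$
\end{corollary}

\begin{proof}
Take $j=1$ and fix one system $z_a,\theta_a,h$ as in \eqref{theta}. Let $\cE_k$ be spanned by the ordered monomials $z^\beta\theta^\alpha$ with $\alpha,\beta\in\{0,\dots,k-1\}^{2N}$. Let $P=\sum_\alpha P_\alpha(z)\theta^\alpha$ be a non-trivial linear combination of them. Choose $\alpha$ with $P_\alpha\neq0$ and $|\alpha|$ maximal.

The operation $[\,\cdot\,,z_a]$ lowers the degree in $\cU(V)$. On the associated graded algebra $B\otimes S(V)$ it is a $B$-linear derivation sending $\theta_b$ to $\delta_{ab}h$. Applying it $\alpha_a$ times for each $a$, we turn $P$ into the non-zero function
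$$\alpha!\,h^{|\alpha|}P_\alpha\in B^{(1)}_{O(k)}\cap R^{(1)}_{O(k)}PR^{(1)}_{O(k)}.$$
In particular, the monomials are linearly independent. It remains to apply Lemma \ref{simple} and \eqref{mu} to this function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $M$ is finitely generated and not differentiable, and that $\GK M<2N$. By Corollary \ref{torsion}, we may replace $M$ by $M/\Gamma(M)$ and assume
$$M\neq0,\qquad\Gamma(M)=0.$$
Choose $0<d<2N$ such that $\dim M_l\leq l^d$ for large $l$. Choose $0<\varepsilon<1$ with $d+N\varepsilon<2N$. Below, $k$ is a large integer and $r=\lceil k^\varepsilon\rceil$. Constants may depend on the data fixed in the proof, but never on $k$.

For $j\geq0$ consider the following statement.
\begin{itemize}
\item[$(*_j)$] For every integer $C\geq1$, we have $\mu\big(G_j^rT^{(j)}_{Ck}\big)M_{Ck}=0$ for all sufficiently large $k$.
\end{itemize}

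\smallskip\noindent
\emph{Step 1: $(*_j)$ holds when $j\varepsilon>8d$.}

Put $n=\lceil k^{\varepsilon/2}\rceil$. Since $\dim A_n\geq n$, the symmetric elements $F$ of $1\otimes A_n^{\otimes j}$ form a space of dimension at least $n^j/j!$. For these $F$ we have $\mu(u_F)\in R_{O(n)}$. So for large $k$, the element $\mu(u_F)$ defines a map in $\Hom(M_{k^2},M_{2k^2})$. This space has dimension at most $2^dk^{4d}$, which is less than $n^j/j!$ for large $k$. Hence there is a non-zero symmetric $F\in B^{(j)}_{jn}$ with
$$\mu(u_F)M_{k^2}=0.$$

Consider the decreasing sequence of subspaces
$$\fa_l=\big\{F'\in B^{(j)}\mid\mu(F'T^{(j)}_l)M_l=0\big\}.$$
By Proposition \ref{separate}, $FH\in\fa_{l_0}$ for $l_0=\lfloor k^{3/2}\rfloor$ and large $k$. For $\eta\in V$ we have
$$\mu((\eta\cdot F')t)=[\eta,\mu(F't)]-\mu(F'(\eta\cdot t)).$$
Together with \eqref{shift}, this shows that $R_1^{(j)}\cdot\fa_{l+c}\subset\fa_l$.

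Apply Lemma \ref{simple} to the non-zero function $FH\in B^{(j)}_{O(n)}$. It gives $G_j^{n'}\subset\fa_{l_0-O(n)}$ for some $n'=O(n)$. For large $k$ we have $r\geq n'$, and so
$$G_j^r\subset B^{(j)}_{O(r)}G_j^{n'}\subset\fa_{l_0-O(r)}\subset\fa_{Ck}.$$
This proves $(*_j)$.

\smallskip
The statement $(*_0)$ is false, because $M\neq0$. We can therefore fix $j\geq0$ such that $(*_j)$ is false and $(*_{j+1})$ is true. Put
$$Y_l=\mu\big(G_j^rT^{(j)}_l\big)M_l.$$
These spaces depend on $k$ through $r$. Since $(*_j)$ is false, there is a constant $C_0$ such that $Y_{C_0k}\neq0$ for infinitely many $k$.

\smallskip\noindent
\emph{Step 2: a bound for the cover.}

Let $W=\kk\otimes_AM$, where $A$ acts on $\kk$ through slot $0$. This is an $R^{(1)}$-module, in which $B$ acts on $\kk$ and $V$ acts diagonally. Since $\kk$ commutes with $A$, there is a homomorphism of $AV$-modules
$$\pi:W\to M,\qquad \pi(s\otimes v)=sv.$$
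Put $\kk_l=G_1T^{(1)}_l$, let $W_l$ be the image of $\kk_l\otimes Y_l$ in $W$, and set
$$Z_l=\big\{w\in W\mid\pi(B^{(1)}_lw)=0\big\}.$$
The spaces $W_l$ increase and the spaces $Z_l$ decrease. We have $\pi(F\eta w)=\eta\pi(Fw)-\pi((\eta\cdot F)w)$ for $F\in B$ and $\eta\in V$. From this and \eqref{shift} we get a constant $c$ such that
\begin{equation}\label{WZ}
R_1^{(1)}W_l\subset W_{l+c},\qquad R_1^{(1)}Z_{l+c}\subset Z_l.
\end{equation}

We claim that for every fixed $C$,
\begin{equation}\label{cover}
\dim W_{Ck}/(W_{Ck}\cap Z_{Ck})=O(k^{d+N\varepsilon})\qquad\text{as }k\to\infty.
\end{equation}

Let $b_1=1,b_2,\dots,b_\nu$ generate $A$ as a module over $K[x_1,\dots,x_N]$. By induction on $l$, every element of $A_l$ is a combination of the $b_i$ with polynomial coefficients of degree $O(l)$. Put $S=\sum_i(1\otimes b_i)\kk_0$, a finite-dimensional subspace of $\kk$. Functions in slot $0$ can be moved across the tensor product in $W$. Hence $W_{Ck}$ lies in the span of the elements
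\begin{equation}\label{span}
(1\otimes x^\beta)s\otimes\mu(t)v,\qquad
|\beta|=O(k),\quad s\in S,\quad t\in G_j^rT^{(j)}_{O(k)},\quad v\in M_{Ck}.
\end{equation}

Fix such $\beta,s,t,v$. For a polynomial $p=\sum_\gamma p_\gamma\lambda^\gamma$ in variables $\lambda_1,\dots,\lambda_N$ with coefficients in $B^{(j)}$, put
$$w(p)=\sum_\gamma(1\otimes x^\gamma)s\otimes\mu(p_\gamma t)v.$$
The element \eqref{span} is $w(\lambda^\beta)$. The polynomial
$$q_i=\prod_{a=0}^j\big(\lambda_i-(x_i)_{[a]}\big)^r$$
is monic in $\lambda_i$, and it is homogeneous in $\lambda_i$ and the $(x_i)_{[a]}$. Division with remainder gives
$$\lambda^\beta=\bar p+\sum_{i=1}^Nq_i\,p^{(i)}.$$
Here $\bar p$ has degree less than $(j+1)r$ in each $\lambda_i$. Both $\bar p$ and the $p^{(i)}$ are polynomials of total degree at most $|\beta|$ in the variables $\lambda$ and $x_{[a]}$. By \eqref{mu}, $w(\bar p)$ lies in the image in $W$ of
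$$\sum_{0\leq\gamma_1,\dots,\gamma_N<(j+1)r}(1\otimes x^\gamma)S\otimes M_{O(k)}.$$
This space does not depend on $\beta,s,t,v$, and its dimension is $O(r^Nk^d)$. So \eqref{cover} will follow once we show that $w(q_ip^{(i)})\in Z_{Ck}$ for large $k$.

Identify $T^{(1)}\otimes_AT^{(j)}$ with $T^{(j+1)}$, so that the slots $1,\dots,j$ of $T^{(j)}$ become the slots $2,\dots,j+1$. Identify $\lambda_i$ with $x_i$ in the new slot $1$. For $s'\in\kk$ and $t'\in T^{(j)}$ we have $\mu(s'\otimes t')=s'\mu(t')$, since $s'$ commutes with $A$. Hence for $F\in B^{(1)}_{Ck}$,
$$\pi\big(Fw(q_ip^{(i)})\big)=\mu\big(q_ip^{(i)}\,(Fs\otimes t)\big)v.$$
The factor $q_i$ supplies $r$ differences for each pair of slots that contains slot $1$. The factor $G_j^r$ in $t$ supplies them for all other pairs. So the argument of $\mu$ lies in $G_{j+1}^rT^{(j+1)}_{O(k)}$, uniformly in all the choices. By $(*_{j+1})$, the right side vanishes for large $k$. This proves \eqref{cover}.

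\smallskip\noindent
\emph{Step 3: counting operators.}

Take $k$ with $Y_{C_0k}\neq0$, and a non-zero vector $v$ in this space. Put $n=c_2k$, with $c_2$ as in Corollary \ref{operators}. Since $\Gamma(M)=0$, Lemma \ref{finite}(2) shows that $v$ is not annihilated by $G_1^{n+1}T^{(1)}_{2n+2}=G_1^n\kk_{2n+2}$. So there is $w\in W_{O(k)}$ with $\pi(G_1^nw)\neq0$. By Corollary \ref{operators},
\begin{equation}\label{nonzero}
\pi\big(R^{(1)}_{c_3k}\,P\,R^{(1)}_{c_3k}\,w\big)\neq0\qquad\text{for every non-zero }P\in\cE_k.
\end{equation}
By \eqref{WZ}, there are constants $C_1\leq C_2$ such that
\begin{gather*}
R^{(1)}_{c_3k}w\subset W_{C_1k},\qquad \pi\big(R^{(1)}_{c_3k}Z_{C_1k}\big)=0,\\
\cE_kW_{C_1k}\subset W_{C_2k},\qquad \cE_kZ_{C_2k}\subset Z_{C_1k}.
\end{gather*}
By the second line, each $P\in\cE_k$ induces a linear map
$$W_{C_1k}/(W_{C_1k}\cap Z_{C_2k})\longrightarrow W_{C_2k}/(W_{C_2k}\cap Z_{C_1k}).$$
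By the first line and \eqref{nonzero}, this map is non-zero whenever $P\neq0$.

The source is a subspace of $W_{C_2k}/(W_{C_2k}\cap Z_{C_2k})$, and the target is a quotient of it. So \eqref{cover} gives
$$k^{4N}=\dim\cE_k=O\big(k^{2(d+N\varepsilon)}\big)$$
for infinitely many $k$. This contradicts $d+N\varepsilon<2N$, and proves the first claim of the theorem.

\smallskip
For the second claim, let $M\subset B$ be the $AV$-submodule generated by $1\otimes y$. By \eqref{shift}, $\GK M\leq2N$. Put $\delta=1\otimes y-y\otimes1$. For every $m\geq1$, the element $\delta^m(1\otimes\xi)\in\Delta^mJ$ sends $1\otimes y$ to $\delta^m(1\otimes\xi(y))\neq0$. So $M$ is not differentiable, and the first claim forces $\GK M=2N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bernstein}]
Let $M$ be a $V$-module with $\GK M<N$, and let $v\in M$. With the diagonal action of $V$, the space $A\otimes M$ is an $AV$-module, and
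$$R_l(1\otimes v)\subset A_{O(l)}\otimes(K+V_1)^lv.$$
So the submodule generated by $1\otimes v$ has Gelfand--Kirillov dimension less than $2N$. By Theorem \ref{main2}, some $\Delta^rJ$ annihilates $1\otimes v$. Evaluating the first factor at a point $p$ gives $(\m_p^rV)v=0$. For two distinct points $p$ and $q$ we have $\m_p^r+\m_q^r=A$. Hence $Vv=0$.
\end{proof}

The module $A$ shows that the bound in Corollary \ref{bernstein} is attained.

The algebras $AV^m$ form a quasi-coherent sheaf \cite[Section 5]{BI1}, so their modules can be localized. Theorems \ref{main2} and \ref{parallel} therefore combine as follows.

\begin{corollary}
Let $M$ be a finitely generated $AV$-module with $\GK M<2N$. Then $M$ is an $AV^m$-module for some $m$. For every affine open set $U\subset X$ with trivial tangent bundle, the localization $A(U)\otimes_AM$ is a module over
$$AV^m(U)\cong D(U)\otimes\cU(\LL_+/\LL_{\geq m}).$$
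\end{corollary}

\begin{remark}\label{conj}
In Theorem \ref{main2} finite generation is over $AV$, as in \cite{BR1}. In \cite{BB}, holonomic modules are defined over the completion $\hav$ of each chart. Theorem \ref{main2} shows that every vector of such a module is annihilated by some $\Delta^rJ$. We do not claim that $r$ is uniform when the module is finitely generated only over $\hav$ and the action is not assumed to be continuous.
\end{remark}

\begin{thebibliography}{BIN}

\bibitem[AH]{AH} J.~\`Alvarez Montaner, D.~J.~Hern\'andez, J.~Jeffries, L.~N\'u\~nez-Betancourt, P.~Teixeira, E.~E.~Witt, \emph{Bernstein's inequality and holonomicity for certain singular rings}, arXiv:2103.02986.

\bibitem[Ba]{Ba} V.~Bavula, \emph{Filter dimension}, arXiv:math/0506066.

\bibitem[BB]{BB} Y.~Billig, E.~Bouaziz, \emph{Sheaves of $AV$-modules on quasi-projective varieties}, arXiv:2409.02677.

\bibitem[BF]{BF} Y.~Billig, V.~Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. 720 (2016), 199--216.

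\bibitem[BI1]{BI1} Y.~Billig, C.~Ingalls, \emph{A universal sheaf of algebras governing representations of vector fields on quasi-projective varieties}, arXiv:2302.07918.

\bibitem[BI2]{BI2} Y.~Billig, C.~Ingalls, \emph{$AV$-modules on affine algebraic groups}, arXiv:2611.00905.

\bibitem[BIN]{BIN} Y.~Billig, C.~Ingalls, A.~Nasr, \emph{$\mathcal{AV}$ modules of finite type on affine space}, arXiv:2002.08388.

\bibitem[BR1]{BR1} Y.~Billig, H.~Rocha, \emph{Holonomic $A\mathcal V$-modules for the affine space}, arXiv:2410.21121.

\bibitem[BR2]{BR2} Y.~Billig, H.~Rocha, \emph{Differentiable holonomic $AV$-modules}, arXiv:2511.14984.

\bibitem[Bo]{Bo} E.~Bouaziz, \emph{Symbols at infinity and Lie algebras of vector fields}, arXiv:2609.25973.

\bibitem[BoR]{BoR} E.~Bouaziz, H.~Rocha, \emph{Annihilators of $A\mathcal V$-modules and differential operators}, J. Algebra 636 (2023), 869--887.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999), 71--113.

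\bibitem[KS]{KS} A.~Kumpera, D.~Spencer, \emph{Lie Equations, Vol.~I: General Theory}, Annals of Mathematics Studies 73, Princeton University Press, 1972.

\bibitem[MR]{MR} J.~C.~McConnell, J.~C.~Robson, \emph{Noncommutative Noetherian Rings}, Graduate Studies in Mathematics 30, American Mathematical Society, 2001.

\bibitem[XL]{XL} Y.~Xue, R.~L\"u, \emph{Classification of simple bounded weight modules of the Lie algebra of vector fields on $\mathbb C^n$}, Israel J. Math. 253 (2023).

\end{thebibliography}

\end{document}
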